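\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{Non-convex best approximations and Hurwitz's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen, Duke, Hacking, and Woodall showed that, for $0<p<1$, the best
approximations to an irrational number in the $L^p$ quasinorm are the convergents
of a continued fraction with bounded partial numerators, and that their
approximation coefficients are less than $\frac1{\sqrt5}+\delta$ for a suitable
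$p=p_\delta$. Their proof depends on theorems of Mordell and Watson about lattice
points in non-convex regions. We give a short, self-contained proof, in which the
bound on the coefficients comes from comparing a shortest lattice vector with a
single other vector. It shows that one may take $p_\delta=\min\{\delta,\frac14\}$.
\end{abstract}

\maketitle

\section{Introduction}

The approximation coefficient of a reduced fraction $r/s$, relative to an
irrational number $\alpha$, is the quantity $s|r-s\alpha|$. It is less than $1$
for every convergent of the regular continued fraction of $\alpha$. By Hurwitz's
theorem it is less than $\frac1{\sqrt5}$ for infinitely many convergents, and no
smaller constant works for $\varphi=\frac12(1+\sqrt5)$ (see
\cite[Ch.~I]{schmidt}).

One way to single out fractions with small coefficients is to minimize a distance
function that depends on a parameter. For $p>0$ and $t\geq1$, put
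\[
  F(x,y)=(|x|^p+|y|^p)^{1/p},\qquad F_t(x,y)=F(t^{-1}x,ty).
\]
Call a reduced fraction $r/s$ with $s>0$ an \emph{$L^p$-best approximation} to
$\alpha$ if, for some $t>1$, the inequality
\begin{equation}\label{eq:best}
  F_t(s,r-s\alpha)<F_t(s',r'-s'\alpha)
\end{equation}
holds for all other reduced fractions $r'/s'$. As in the algorithm of
\cite{ADHW}, we count $1/0$ among the competitors $r'/s'$. The results are equally
true if it is excluded.

The cases $p=2$ and $p=1$ go back to Hermite and Minkowski, who obtained
coefficients below $\frac1{\sqrt3}$ and $\frac12$, respectively. Andersen and Duke
\cite{AD} treated all $p\geq1$, and their paper describes the history. For
$0<p<1$, where the unit ball of $F$ is not convex, Andersen, Duke, Hacking, and
Woodall \cite{ADHW} introduced the \emph{$p$-continued fraction}
\begin{equation}\label{eq:cf}
  a_0+\frac{\ep_1}{a_1+}\,\frac{\ep_2}{a_2+}\cdots,
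  \qquad \gcd(\ep_n,a_n,\ep_{n+1})=1,
\end{equation}
of $\alpha$. Here $a_0$ is rational and the other entries are nonzero integers.
We give a new proof of their main theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $0<p<1$ and let $\alpha$ be irrational. The $p$-continued fraction
\eqref{eq:cf} converges to $\alpha$, and the following statements hold.
\begin{enumerate}
  \item Its convergents $r_n/s_n$ are exactly the $L^p$-best approximations to
  $\alpha$.
  \item If $p\leq\frac14$, then $s_n|r_n-s_n\alpha|<\frac1{\sqrt5}+p$ for all
  $n\geq0$.
  \item The partial numerators satisfy $|\ep_n|\leq64^{1/p}$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

Given $\delta>0$, the choices $p_\delta=\min\{\delta,\frac14\}$ and
$M_p=64^{1/p}$ yield Theorem~1.1 of \cite{ADHW}.

The original proof of (2) uses the theorem of Mordell and Watson
\cite{mordell,watson} on the minimum of $F$ over a lattice, followed by Watson's
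analysis of an implicitly defined function of $p$. The original proof of (3) uses
the same theorem, together with estimates for the areas of sectors of the unit
ball. None of this is needed here. We obtain (2) by testing one lattice point, and
(3) from the pigeonhole principle. For a given $p$, the theorem of Mordell and
Watson provides a better constant than $\frac1{\sqrt5}+p$. We do not recover that
constant, which does not enter the statement of \cite[Theorem~1.1]{ADHW}.

Several ingredients are borrowed. Translating a second basis vector into an
interval of length one is the classical route to the constant $\sqrt5$ of Korkine
and Zolotareff for indefinite binary quadratic forms (see \cite[Ch.~II]{cassels}).
Our contribution is to see that this device applies directly to $F$, once the two
coordinates of the shortest vector are ordered by size. Following the shortest
vector as $t$ varies is Hermite's method; see \cite{AD}, and \cite{chevallier} for
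$p=2$. We organize it as a lower envelope of lines, using a linearity that is
implicit in \cite[Lemma~3.3]{ADHW}. The formulas that turn the resulting sequence
into a continued fraction are those of \cite[Section~3]{ADHW}, and we derive them
again below.

Section~\ref{sec:short} contains the two estimates on which the proof rests. In
Section~\ref{sec:cf} we construct the continued fraction and prove
Theorem~\ref{thm:main}. Section~\ref{sec:convention} treats the variant of
\eqref{eq:best} in which $1/0$ is excluded. The exponent $p\in(0,1)$ and the
irrational $\alpha$ are fixed throughout.

\section{Shortest vectors for a non-convex ball}\label{sec:short}

We begin with a crude bound for the minimum of $F_t$, which is Dirichlet's theorem
in another form.

\begin{lemma}\label{lem:dirichlet}
For every $t\geq1$ there is a reduced fraction $r/s$ with $s>0$ and
$F_t(s,r-s\alpha)^p\leq2$.
\end{lemma}

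\begin{proof}
Let $N=\lfloor t\rfloor$. Two of the points $0,\alpha,\dots,N\alpha$ of $\R/\Z$
are within $1/(N+1)$ of each other, so there are integers $r,s$ with
$1\leq s\leq t$ and $|r-s\alpha|\leq1/t$. These inequalities survive division by
$\gcd(r,s)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $p\leq\frac14$. Suppose that $P=(x,y)$ and $Q$ are points of $\R^2$ with
$xy\neq0$ and $|\det(P,Q)|=1$, and that $F(P)\leq F(Q+kP)$ for all $k\in\Z$. Then
\[
  |xy|<\frac1{\sqrt5}+p.
\]
\end{proposition}

\begin{proof}
Since $F$ is symmetric in its two variables, we may assume that $|x|\geq|y|$.
Write $Q=(ux,vy)$. The determinant condition says that $|v-u|=1/|xy|$, and after
changing the sign of $Q$ if necessary we have $v-u=1/|xy|$. Adding a multiple of
$P$ to $Q$ shifts $u$ and $v$ by the same integer. As $\varphi^2=\varphi+1$, we can
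therefore arrange that
\[
  w:=u+\sqrt5\in[\varphi,\varphi^2].
\]
On this interval $uw=w(w-\sqrt5)$ increases from $-1$ to $1$, so $|u|\leq1/w<1$.

Now $F(Q)\geq F(P)$ and $|x|\geq|y|$ give
\[
  (|v|^p-1)|y|^p\geq(1-|u|^p)|x|^p\geq(1-|u|^p)|y|^p,
\]
and hence $|v|^p\geq2-|u|^p\geq2-w^{-p}>1$. Since $v>u>-1$, it follows that $v$ is
positive. From $1<w\leq\varphi^2<e$ we get $0<1-w^{-p}\leq p\log w<p$. Thus
\[
  (v/w)^p\geq2w^{-p}-w^{-2p}=1-(1-w^{-p})^2>1-p^2\geq(1-p)^p,
\]
the last step being Bernoulli's inequality. So $v>(1-p)w$, and
\[
  \frac1{|xy|}=v-u=\sqrt5+v-w>\sqrt5-pw>\sqrt5-3p.
\]
This suffices, because
$(\sqrt5-3p)(\frac1{\sqrt5}+p)=1+p(\frac2{\sqrt5}-3p)>1$ for $p\leq\frac14$.
\end{proof}

\section{Construction of the \texorpdfstring{$p$}{p}-continued fraction}
\label{sec:cf}

Consider the lattice $L_\alpha=\{(s,r-s\alpha):r,s\in\Z\}$. Let $\cP$ be the set
of its points that come from reduced fractions $r/s$ with $s>0$, together with the
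point $(0,1)$ that comes from $1/0$. Every point of $L_\alpha$ is an integer
multiple of a point of $\cP$. Hence a point that minimizes $F_t$ on $\cP$ also
minimizes it on $L_\alpha\setminus\{0\}$.

\begin{lemma}\label{lem:envelope}
There are numbers $1=t_{-1}<t_0<t_1<\cdots$ and points
$P_n=(s_n,r_n-s_n\alpha)\in\cP$ for $n\geq-1$, with $P_{-1}=(0,1)$, such that
\begin{enumerate}
  \item $P_n$ minimizes $F_t$ on $\cP$ for $t_n\leq t\leq t_{n+1}$,
  \item the fractions $r_n/s_n$ with $n\geq0$ are exactly the $L^p$-best
  approximations to $\alpha$, and
  \item $0=s_{-1}<s_0<s_1<\cdots$ and $r_n/s_n\to\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $\tau=t^{2p}\geq1$, each point $P=(x,y)\in\cP$ defines a line
\[
  \ell_P(\tau):=t^pF_t(P)^p=x^p+\tau|y|^p.
\]
Because $\alpha$ is irrational, the slopes of these lines are positive and
distinct. Let $m(\tau)=\inf_P\ell_P(\tau)$ be their lower envelope.
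Lemma~\ref{lem:dirichlet} says that $m(\tau)\leq2\sqrt\tau$. Since $L_\alpha$ is
discrete, only finitely many of the lines take a value below any given bound. So
$m$ is concave and piecewise linear, with finitely many pieces over each bounded
interval. No piece is unbounded, since no line of positive slope stays below
$2\sqrt\tau$. The first piece belongs to $(0,1)$, whose line is the only one with
$\ell_P(1)\leq1$. Let $P_{-1},P_0,\dots$ be the points belonging to the successive
pieces, and let $t_n^{2p}$ be the left endpoint of the piece of $P_n$. Then (1)
holds.

In the interior of its piece, the line of $P_n$ is strictly below all the others,
since a line meeting it there would cross it. Conversely, at any $\tau$ the
envelope agrees with the line of some $P_n$, so no other line can be strictly
lowest. This proves (2).

By concavity the slopes $|r_n-s_n\alpha|^p$ decrease. As consecutive lines meet at
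a positive $\tau$, the intercepts $s_n^p$ increase. Thus $s_n\to\infty$ while
$|r_n-s_n\alpha|\leq1$, which gives (3).
\end{proof}

At each corner the envelope continues along the line of least slope through that
corner, which is the one with the largest $x$. So the $P_n$ are the points
selected by the algorithm of \cite[Lemma~3.4]{ADHW}.

We now form the continued fraction. Put $V_n=(r_n,s_n)$, so that $V_{-1}=(1,0)$,
and let
\[
  D_n=\det(V_{n-1},V_n)\quad(n\geq0),\qquad
  E_n=\det(V_{n-2},V_n)\quad(n\geq1),\qquad D_{-1}=1.
\]
These integers are nonzero because the fractions $r_n/s_n$ are distinct. Note that
$D_0=s_0$. Cramer's rule gives $D_{n-1}V_n=E_nV_{n-1}-D_nV_{n-2}$. Hence the
vectors $W_{-1}=V_{-1}$, $W_0=V_0$, and $W_n=D_0\cdots D_{n-1}V_n$ satisfy
\begin{equation}\label{eq:rec}
  W_n=E_nW_{n-1}-D_{n-2}D_nW_{n-2}\qquad(n\geq1).
\end{equation}
Set $a_0=r_0/s_0$, so that $W_0=D_0\cdot(a_0,1)$, and define
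\begin{equation}\label{eq:entries}
  a_n=\begin{cases}D_0E_1&\text{if }n=1,\\ E_n&\text{if }n\geq2,\end{cases}
  \qquad
  \ep_n=\begin{cases}-D_0^2D_2&\text{if }n=2,\\
                     -D_{n-2}D_n&\text{if }n=1\text{ or }n\geq3.\end{cases}
\end{equation}
Then \eqref{eq:rec} is the usual recurrence for the numerators and denominators of
the continued fraction with these entries, started from $(1,0)$ and $(a_0,1)$. Its
$n$-th convergent is therefore $r_n/s_n$.

Finally, for $n=1,2,\dots$ in turn, divide $\ep_n$, $a_n$, and $\ep_{n+1}$ by their
greatest common divisor. This step divides $W_n,W_{n+1},\dots$ by the same number,
so it preserves the convergents. Each entry changes at most twice and is only ever
replaced by a divisor of itself, so the coprimality achieved at one step persists.
The result is the $p$-continued fraction \eqref{eq:cf}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
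(1) This statement and the convergence to $\alpha$ follow from
Lemma~\ref{lem:envelope}.

(2) Let $n\geq0$. Choose integers $r',s'$ with $s_nr'-r_ns'=1$, and let
$Q=(s',r'-s'\alpha)$. Then $\det(P_n,Q)=1$, and $F_t(P_n)\leq F_t(Q+kP_n)$ for
$t=t_n$ and all $k\in\Z$. The map $(x,y)\mapsto(t^{-1}x,ty)$ preserves
determinants and the product $xy$, so Proposition~\ref{prop:key}, applied to the
images of $P_n$ and $Q$, gives $s_n|r_n-s_n\alpha|<\frac1{\sqrt5}+p$.

(3) By \eqref{eq:entries}, each $\ep_n$ divides a product of at most three of the
$D_j$. The bound now follows from Proposition~\ref{prop:det} below.
\end{proof}

\begin{proposition}\label{prop:det}
We have $|D_n|\leq4^{1/p}$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Both $P_{n-1}$ and $P_n$ minimize $F_t$ at $t=t_n$. By Lemma~\ref{lem:dirichlet},
their images $(x,y)$ and $(x',y')$ under the map above have $F\leq2^{1/p}$. Since
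$|x|+|y|\leq F(x,y)$ for $p<1$, we obtain
\[
  |D_n|=|xy'-x'y|\leq(|x|+|y|)(|x'|+|y'|)\leq4^{1/p}.\qedhere
\]
\end{proof}

\section{Best approximations when \texorpdfstring{$1/0$}{1/0} is excluded}
\label{sec:convention}

The definition in the introduction of \cite{ADHW} can also be read as requiring
\eqref{eq:best} only for $s'>0$. This may add finitely many terms at the start of
the sequence of best approximations. We check that Theorem~\ref{thm:main} holds
under this reading as well, with the continued fraction formed from the longer
sequence by the same formulas.

Remove $(0,1)$ from $\cP$. The fraction in Lemma~\ref{lem:dirichlet} has $s>0$, so
the envelope argument applies to the remaining lines and produces
$P_0,P_1,\dots$ and $1=t_0<t_1<\cdots$. Keep $P_{-1}=(0,1)$ as the initial term of
the recurrence. Since $F_{t_0}(P_{-1})=1$, the proof of Proposition~\ref{prop:det}
is still valid for $n=0$. Parts (1) and (3) follow as before.

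In the proof of (2), each $Q+kP_n$ is a primitive point of $L_\alpha$. Up to sign
it is an allowed competitor unless it equals $(0,\pm1)$, and then
$\det(P_n,Q+kP_n)=1$ forces $s_n=1$. So only a best approximation of the form
$r/1$ remains to be considered. Here $r$ must be the integer nearest to $\alpha$,
so $\theta=|r-\alpha|<\frac12$. One of the fractions $r'/2$ with $r'=2r\pm1$ has
$|r'-2\alpha|=1-2\theta$. If $\theta\geq\frac49$ and $p\leq\frac14$, then for every
$\tau\geq1$ the line of $r/1$ lies above that of $r'/2$ by
\[
  1-2^p+\tau\bigl(\theta^p-(1-2\theta)^p\bigr)
  \geq1-2^p+\frac{4^p-1}{9^p}
  =(2^p-1)\left(\frac{2^p+1}{9^p}-1\right)>0,
\]
because $9^p<2$. This is impossible for a best approximation, so
$\theta<\frac49<\frac1{\sqrt5}$.

\end{document}
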